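\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\cl}{\mathcal L}
\newcommand{\cx}{\mathcal X}
\newcommand{\cg}{\mathcal G}
\newcommand{\cb}{\mathcal B}
\newcommand{\cn}{\mathcal N}
\newcommand{\cj}{\mathcal J}
\newcommand{\ci}{\mathcal I}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Trapping by potentials with small X-ray transform]
{Failure of Strichartz estimates and embedded eigenvalues for real potentials with small X-ray transform}
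\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that smallness along every line does not force dispersion for self-adjoint Schr\"odinger operators. In dimensions $n\geq 3$, we construct smooth real magnetic potentials with arbitrarily small X-ray transform for which all nontrivial global Strichartz estimates fail, and the limiting absorption principle fails on every interval of positive energies. In dimensions $n\geq 2$, we construct smooth real electric potentials with arbitrarily small X-ray transform and an embedded eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question: can a quantum particle be trapped by a field whose integral along every straight line is small? Consider the magnetic Schr\"odinger equation
\begin{equation}\label{eq:1}
i\p_t\psi=H_A\psi,\qquad H_A=-\De+2iA\cdot\nabla+\kappa|A|^2,
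\end{equation}
where $A:\R^n\to\R^n$ is divergence free and $\kappa\in\{0,1\}$. For $\kappa=1$ this is the magnetic Laplacian $(i\nabla+A)^2$. For $\kappa=0$ it is the first order perturbation of $-\De$ studied in \cite{St}. In both cases the flow is unitary. When $A=0$, one has the Strichartz estimates \cite{KT}
\begin{equation}\label{eq:str}
\|e^{-itH_A}f\|_{L^q_tL^r_x}\leq C\|f\|_{L^2},\qquad \frac2q+\frac nr=\frac n2,\quad q\geq2,\quad r<\infty,
\end{equation}
and one would like to know for which $A$ they persist.

A fast wave packet travels along a line, and its phase changes by the integral of $A$ along that line. This suggests measuring $A$ by
$$
X(A)=\sup_{\ell}\int_\ell|A|,\qquad\qquad \|A\|_{\cx}=\sum_{k\in\Z}X(A_k),
$$
where $\ell$ runs over all lines and $A_k$ are the Littlewood--Paley pieces of $A$. Both quantities are invariant under the scaling $A\to\la A(\la x)$, the second up to a constant. Conditions on line integrals go back to Takeuchi and Mizohata \cite{Mi}.

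For radial weights $w\geq0$, Barcel\'o, Ruiz and Vega \cite{BRV} proved that
\begin{equation}\label{eq:brv}
\|w^{1/2}(-\De-\zeta)^{-1}w^{1/2}\|_{L^2\to L^2}\leq C|\zeta|^{-1/2}X(w),
\end{equation}
and deduced smoothing estimates for perturbations with such a majorant. Stefanov \cite{St} removed the radial assumption and obtained scale invariant Strichartz estimates for small, time dependent potentials. His hypotheses are stronger. They include smallness of $\sum_k2^{k(n-1)}\|A_k\|_{L^1_x}$, or of a related sum of $L^p_{x_2,\dots,x_n}L^1_{x_1}$ norms with $p<\infty$. The limiting case $p=\infty$ is $\|A\|_\cx$, and this norm already controls his parametrix in $L^2$. Large potentials are treated in \cite{EGS,DFVV} under pointwise decay conditions such as $|A|\leq C\jx^{-1-\delta}$. In the other direction, Fanelli and Garc\'ia \cite{FG} showed that \eqref{eq:str} fails for certain potentials of size $|x|^{-a}$, $0<a<1$. These have $X(A)=\infty$.

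For general weights, \eqref{eq:brv} would imply the Mizohata--Takeuchi conjecture for the sphere. Cairo \cite{Ca} disproved that conjecture, and it is now known to fail by a power \cite{CZ,CGKOZZ}. These results show that the usual perturbation argument breaks down. They do not decide what happens for real potentials, because a large norm in \eqref{eq:brv} is compatible with dispersion. For instance, a large nonnegative bump potential in $\R^3$ has no eigenvalues and satisfies all Strichartz estimates.

We show that dispersion itself fails, and that a bound state can occur.

\subsection{Failure of Strichartz estimates for the magnetic Schr\"odinger operator}

\begin{theorem}\label{t:1}
Let $n\geq3$, $\kappa\in\{0,1\}$, $\ve>0$, and let $N\geq0$ be an integer. There is a smooth, real, divergence free, time independent potential $A$ such that
\begin{gather}
\|A\|_\cx+\sum_{|\beta|\leq N}X\big(\log^N(2+|x|)\,\p^\beta A\big)\leq\ve,\label{eq:small}\\
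|\p^\beta A(x)|\leq C_{\beta,\delta}\jx^{-1+\delta}\quad\text{for all $\beta$ and all $\delta>0$},\label{eq:decay}
\end{gather}
and the following two statements hold.
\begin{enumerate}
\item[(a)] There is a Schwartz function $f$ such that
$$\jx^{-k}e^{-itH_A}f\notin L^q\big((0,\infty);L^r(\R^n)\big)$$
for all $k\geq0$, $1\leq q<\infty$ and $1\leq r\leq\infty$.
\item[(b)] For every rational $\la>0$ and every $k\geq0$,
$$\sup_{\delta>0}\big\|\jx^{-k}(H_A-\la^2-i\delta)^{-1}\jx^{-k}\big\|_{L^2\to L^2}=\infty.$$
\end{enumerate}
\end{theorem}

If only scale invariant norms of $A$ are required to be small, the failure takes place in finite time, with the largest possible loss of derivatives.

\begin{theorem}\label{t:2}
Let $n\geq3$, $\kappa\in\{0,1\}$ and $\ve>0$. There is a real, divergence free, compactly supported potential $A$, smooth away from the origin, such that $\|A\|_\cx+\|A\|_{L^n}\leq\ve$ and the estimate
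$$
\|e^{-itH_A}f\|_{L^q((0,1);L^r)}\leq C\|f\|_{H^\sigma}
$$
is false whenever $1\leq q\leq\infty$, $2<r\leq\infty$ and $\sigma<n(1/2-1/r)$.
\end{theorem}

\noindent{\bf Remark}
\begin{itemize}
\item Theorem \ref{t:1}(a) rules out \eqref{eq:str} for every $q<\infty$. It also rules out global local energy decay, whatever polynomial weights and smoothness are imposed on the data.
\item In Theorem \ref{t:2}, $H_A$ is defined by its quadratic form on $H^1$. For $r\leq 2n/(n-2)$, the estimate holds at $\sigma=n(1/2-1/r)$ by Sobolev embedding. Thus the flow gains nothing over the Sobolev inequality.
\item The case $\kappa=0$ shows that the trapping is not caused by the term $|A|^2$.
\end{itemize}

\subsection{Embedded eigenvalues}
Suppose that a bounded potential $V$ has a radial majorant $w$. Then \eqref{eq:brv} and \cite[Proposition 3.1]{FS} show that every positive eigenvalue $E$ of $-\De+V$ obeys $E^{1/2}\leq CX(w)$. The classical potentials with embedded eigenvalues are those of von Neumann and Wigner \cite{NW} and of Ionescu and Jerison \cite{IJ}; see also \cite{FS}. They oscillate with amplitude $1/|x|$ along some line, so they have $X(V)=\infty$.

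\begin{theorem}\label{t:3}
Let $n\geq2$, $\ve>0$, and let $N\geq0$ be an integer. There are a smooth real potential $V$ on $\R^n$ and a nonzero Schwartz function $\psi$ such that
\begin{gather*}
(-\De+V)\psi=\psi,\qquad \sum_{|\beta|\leq N}X\big(\log^N(2+|x|)\,\p^\beta V\big)\leq\ve,\\
|\p^\beta V(x)|\leq C_{\beta,\delta}\jx^{-1+\delta}\quad\text{for all $\beta$ and all $\delta>0$}.
\end{gather*}
\end{theorem}

\noindent{\bf Remark}
\begin{itemize}
\item The restriction $n\geq2$ is necessary, since an integrable potential on the line has no positive eigenvalue.
\item The exponent $-1$ in the decay bound is optimal. By Kato's theorem \cite{Ka}, there are no positive eigenvalues when $V=o(1/|x|)$.
\item We do not know whether Theorem \ref{t:1} holds for $n=2$, or whether Theorem \ref{t:3} holds for a purely magnetic operator.
\end{itemize}

\subsection{The method}
As in \cite{NW,IJ,FS}, we choose the solution first and obtain the potential by division. In those examples the potential couples two opposite plane waves. Reducing their amplitude by a factor $e^{-\Lambda}$ then costs about $\Lambda$ in the X-ray norm.

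We couple a large number of waves at once, by a potential concentrated on the set where all of them are in phase. The cost is then divided by the number of waves, provided that no line meets this set much more often than a typical one. The set comes from a lattice of high rank. This idea is taken from the work of Cairo \cite{Ca} and Cairo--Zhang \cite{CZ}.

To trap a wave we need more than a large weighted norm. The source $Vu$ must not radiate, up to an error smaller than any power of the size of the trap, and it must vanish near the zeros of $u$. We arrange both by using sumsets which lie exactly on a parabola, together with a biorthogonal family of correctors supported in the same set. Quasimodes were used earlier to disprove Strichartz estimates in \cite{Du,GVV,FG}. Approximate solutions at widely separated scales also appear in the recent counterexample of Becker and Yang \cite{BY} to Simon's $L^2$ conjecture.

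The paper is organized as follows. Section \ref{s:2} fixes notation. In Section \ref{s:3} we state the main lemma, on the existence of quasimodes, and deduce Theorems \ref{t:1} and \ref{t:2}. In Section \ref{s:4} we glue quasimodes together and prove Theorem \ref{t:3}. The main lemma is proved in Sections \ref{s:5}--\ref{s:7}, which treat the weight, the construction and the error estimates in turn. An arithmetic lemma is proved in the Appendix.

\section{Preliminaries}\label{s:2}

\subsection{Littlewood--Paley pieces}
We write $f_k$ for the smooth projection of $f$ to frequencies $|\xi|\sim2^k$.

\begin{lemma}\label{l:lp}
Let $n\geq2$ and $\la L\geq2$. If $f$ is supported in a ball of radius $L$ and $X(f)+\la^{-1}X(\nabla f)\leq\delta$, then $\|f\|_\cx\leq C\delta\log(\la L)$.
\end{lemma}

\begin{proof}
We have $X(K*f)\leq\|K\|_{L^1}X(f)$ and $X(K*f)\leq X(K)\|f\|_{L^1}$. Also $\|f\|_{L^1}\leq CL^{n-1}X(f)$. Hence
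$$X(f_k)\leq C\delta\min\big((2^kL)^{n-1},\,1,\,\la2^{-k}\big),$$
and we sum in $k$.
\end{proof}

\subsection{Parameters}
Fix integers $d\geq2$ and $h\geq11$. Let $s$ be a large integer, and set
$$
R=e^{s^4},\qquad W=R^{3/4},\qquad \alpha=R^{-1/3}.
$$
Constants may depend on $d$, $h$ and the number of derivatives taken, but not on $s$. The symbol $R^{a+}$ stands for a quantity bounded by $CR^ae^{Cs^3}$. Thus powers of $s$, and also $e^{Cs^2\log s}$, are $R^{0+}$.

We use coordinates $(\rho,z)\in\R\times\R^{d-1}$, and put
$$
y=(y_0,y_1,\dots,y_{d-1})=(\rho/R,\,z/W),\qquad\Om=\{|\rho|\leq2R,\ |z|\leq2W\}.
$$
Call a function $\om$ \emph{admissible} if it is holomorphic in the disc $|y_0|<5$, real on the real axis, and satisfies $|\om-1|\leq1/10$. All constants are uniform in admissible $\om$. On $\Om$ define
$$
\cl=\p_\rho^2+\De_z+\om(\rho/R)^2,\qquad\theta_0(\rho)=\int_0^\rho\om(\rho'/R)\,d\rho'.
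$$

\subsection{Bump functions}
Let $\gamma=1/(2h^2)$. Fix an even, nonnegative, $2\pi$-periodic function $p$ of mean one, supported in $[-\gamma,\gamma]$ modulo $2\pi$, whose Fourier coefficients satisfy
\begin{equation}\label{eq:gev}
|\hat p(j)|\leq Ce^{-c\sqrt{|j|}}.
\end{equation}
A rescaling of the standard bump $e^{-1/(1-x^2)}$ will do. We have $|\hat p|\leq\hat p(0)=1$ and $\hat p(1)=\hat p(-1)\geq1-\gamma^2/2$.

The derivative $p'$ has coefficients $ij\hat p(j)$. So there are complex linear combinations $p_0,p_1,p_+$ of $p$ and $p'$ with
\begin{equation}\label{eq:dual}
\hat p_j(j')=\delta_{jj'}\quad(j,j'\in\{0,1\}),\qquad\hat p_+(1)=1,\qquad\hat p_+(-1)=0.
\end{equation}
They are supported in $\supp p$ and also satisfy \eqref{eq:gev}.

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{s:3}

\subsection{The main lemma}
All three theorems rest on the next lemma. Its proof occupies Sections \ref{s:5}--\ref{s:7}.

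\begin{lemma}[existence of quasimodes]\label{l:main}
For all sufficiently large $s$ and every admissible $\om$, there are real functions $u,V\in C_0^\infty(\R^d)$ supported in $\Om$, and a continuous function $M$ on $\Om$ with $0\leq M\leq R^{0+}$, such that the following hold.
\begin{enumerate}
\item[(Q1)] $\|u\|_{C^k}\leq C_k$ and $\|(\cl-V)u\|_{C^k}\leq C_kR^{-s}$ for every $k$.
\item[(Q2)] $|\p^\beta V|\leq C_\beta\,s^{5-h}R^{-1}(1+M)$ on $\Om$ for every $\beta$.
\item[(Q3)] Let $\tau\mapsto(\rho(\tau),z(\tau))$ be a $C^2$ curve in $\Om$, defined on an interval $I$ with $|I|\leq30R$. Suppose that $z$ is affine, $R^{-1/9}\leq|\rho'|\leq1$ and $|\rho''|\leq1/R$. Then $\int_IM\,d\tau\leq CR$.
\item[(Q4)] On $\supp V$ we have $u>0$, $|\p^\beta u|\leq C_\beta u$ and $\cos\theta_0\geq1/2$.
\item[(Q5)] On the ball $|(\rho,z)|\leq R^{1/4}$ we have $V=0$, and $u=\om(0)^{-1/2}\cos\theta_0+O(1/s)$ in $C^1$.
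\end{enumerate}
\end{lemma}

\subsection{A magnetic ring}
We rotate the quasimode about an axis and give it a large angular momentum. An azimuthal magnetic potential then acts on it as a real scalar potential.

\begin{proposition}\label{p:ring}
Let $n\geq3$. For large $s$ there are a real divergence free field $A$ and a function $\psi$, both smooth and supported in $\{8R\leq|x|\leq13R\}$, such that
\begin{gather}
X(\p^\beta A)\leq C_\beta s^{5-h},\qquad|\p^\beta A|\leq R^{-1+},\qquad\|A\|_{L^n}^n\leq R^{-(n-2)/4+},\label{eq:ringA}\\
\|\psi\|_{C^k}\leq C_k,\qquad\|\psi\|_{L^2}\geq c,\qquad\|(H_A-1)\psi\|_{L^2}\leq CR^{n-s}.\label{eq:ringpsi}
\end{gather}
\end{proposition}

\begin{proof}
Write $x=(\varrho\cos\vartheta,\varrho\sin\vartheta,z)$ with $z\in\R^{n-2}$, and put $\varrho=10R+\rho$. Let $\mu$ be the integer part of $R$, and let
$$
\om(y_0)=\Big(1-\frac{\mu^2-1/4}{R^2(10+y_0)^2}\Big)^{1/2}.
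$$
This function is admissible. Take $u,V,M$ from Lemma \ref{l:main} with $d=n-1$, and define
$$
\psi=\varrho^{-1/2}e^{i\mu\vartheta}u,\qquad A=a\,e_\vartheta,\qquad a=\frac{-V}{\mu/\varrho+\sqrt{\mu^2/\varrho^2+\kappa V}},
$$
where $e_\vartheta$ is the unit azimuthal field. On $\Om$ we have $\mu/\varrho\sim1$ and $|V|\leq R^{-1+}$. So $a$ is real and smooth, and $\kappa a^2-2\mu a/\varrho=V$. Since $a$ does not depend on $\vartheta$, the field $A$ is divergence free. In cylindrical coordinates,
$$
(H_A-1)\psi=-\varrho^{-1/2}e^{i\mu\vartheta}\big(\cl-\kappa a^2+2\mu a/\varrho\big)u=-\varrho^{-1/2}e^{i\mu\vartheta}(\cl-V)u.
$$
Now \eqref{eq:ringpsi} follows from (Q1) and (Q5).

Let $\tilde\Om$ be the set of $x$ with $(\rho,z)\in\Om$. Its volume is $O(R^2W^{n-2})$. By (Q2),
$$|\p^\beta A|\leq C_\beta s^{5-h}R^{-1}(1+M)1_{\tilde\Om}.$$
This gives the last two bounds in \eqref{eq:ringA}. For the first, we must show that $\int_{\ell\cap\tilde\Om}M\leq CR$ for every line $\ell$.

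Parametrize $\ell$ by arclength, so that $z(\tau)$ is affine and $\varrho(\tau)=(\varrho_0^2+b^2\tau^2)^{1/2}$, with $b\geq0$ and $b^2+|z'|^2=1$. If $b\leq1/2$, then $\ell\cap\tilde\Om$ has length $O(W)$, and the integral is at most $R^{3/4+}$.

If $b>1/2$, then $|\tau|\leq24R$ on $\ell\cap\tilde\Om$. The range $|\tau|\leq R^{9/10}$ contributes $R^{9/10+}$. What remains is at most two intervals, on which
$$
1\geq|\varrho'|=b^2|\tau|/\varrho\geq R^{-1/10}/48\geq R^{-1/9},\qquad|\varrho''|\leq1/\varrho\leq1/R.
$$
We apply (Q3) to each of them.
\end{proof}

For $\la>0$, set $A^\la(x)=\la A(\la x)$ and $\psi^\la(x)=\la^{n/2}\psi(\la x)$. By Lemma \ref{l:lp} and \eqref{eq:ringA},
\begin{equation}\label{eq:Xnorm}
\|A^\la\|_\cx\leq Cs^{5-h}\log R\leq Cs^{-2}.
\end{equation}
Suppose that $H$ is a self-adjoint operator of the form \eqref{eq:1} whose potential equals $A^\la$ near $\supp\psi^\la$. Then
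\begin{equation}\label{eq:qm}
\|(H-\la^2)\psi^\la\|_{L^2}\leq C\la^2R^{n-s}.
\end{equation}
By Duhamel's formula, for large $s$,
\begin{equation}\label{eq:stay}
|\langle e^{-itH}\psi^\la,\psi^\la\rangle|\geq c\qquad\text{whenever }\la^2|t|\leq R^{s/2}.
\end{equation}

\subsection{Proof of Theorem \ref{t:1}}
Take $h=4N+11$ and $s_j=2^js_0$ for $j\geq0$, with $s_0$ large. Let $R_j=e^{s_j^4}$, so that $R_{j+1}=R_j^{16}$. Let $A^{(j)},\psi_j$ be given by Proposition \ref{p:ring} with $s=s_j$.

Choose rationals $\la_j\in[1/(j+1),\,j+1]$ so that each positive rational occurs infinitely often. Define
$$
A=\sum_{j\geq0}(A^{(j)})^{\la_j}.
$$
The terms are supported in disjoint shells which go to infinity. On the $j$-th shell we have $\log(2+|x|)\leq Cs_j^4$. By \eqref{eq:ringA} and \eqref{eq:Xnorm}, the left side of \eqref{eq:small} is at most
$$C\sum_j\big(s_j^{-2}+(j+1)^Ns_j^{-6}\big)\leq Cs_0^{-2}.$$
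This is less than $\ve$ if $s_0$ is large. The bound \eqref{eq:decay} follows from \eqref{eq:ringA}. In particular, $H_A$ is self-adjoint on $H^2$.

For (a), fix integers $k>n$ and $q\geq1$, and consider those $j$ with $\la_j=1$. Since $\psi_j$ is bounded and supported in $|x|\leq13R_j$, \eqref{eq:stay} gives
$$
\|\jx^{-k}e^{-itH_A}\psi_j\|_{L^q((0,T_j);L^1)}\geq cR_j^{s_j/(2q)-k},\qquad T_j=R_j^{s_j/2}.
$$
On the other hand, each Schwartz seminorm of $\psi_j$ is bounded by a fixed power of $R_j$. Hence the continuous seminorms
$$f\mapsto\|\jx^{-k}e^{-itH_A}f\|_{L^q((0,T);L^1)},\qquad T>0,$$
are not equicontinuous on the Schwartz space. By the Banach--Steinhaus theorem, their supremum is infinite on a residual set. Take $f$ in the intersection of these sets over all such $k$ and $q$.

Suppose that $\jx^{-k}e^{-itH_A}f\in L^qL^r$ for some $k,q,r$ as in (a). By H\"older's inequality, $\jx^{-k'}e^{-itH_A}f\in L^qL^1$ for an integer $k'>k+n$. This function also lies in $L^\infty L^1$, by conservation of charge. So it lies in $L^{q_1}L^1$ for an integer $q_1\geq q$, which contradicts the choice of $f$.

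For (b), consider those $j$ with $\la_j=\la$. Put $f_j=\psi_j^\la$, $\delta_j=\la^2R_j^{-s_j/2}$ and $G_j=(H_A-\la^2-i\delta_j)^{-1}$. Then
$$-i\delta_jG_jf_j=f_j-G_j(H_A-\la^2)f_j,$$
and by \eqref{eq:qm} the last term is $O(R_j^{n-s_j/2})$ in $L^2$. Hence $|\langle G_jf_j,f_j\rangle|\geq c/\delta_j$, while $\|\jx^kf_j\|_{L^2}\leq C_{\la,k}R_j^{k+n}$. Letting $j\to\infty$ proves (b). \qed

\subsection{Proof of Theorem \ref{t:2}}
We use the same sum, now with $h=11$ and $\la_j=R_j^{s_j/8}$. The supports are disjoint shells which shrink to the origin. By \eqref{eq:ringA} and \eqref{eq:Xnorm}, $\|A\|_\cx+\|A\|_{L^n}\to0$ as $s_0\to\infty$. By Sobolev embedding, the form of $H_A$ is then a small perturbation of $\|\nabla\psi\|_{L^2}^2$. The smooth functions $f_j=\psi_j^{\la_j}$ lie in the domain of $H_A$.

Since $\la_j^2\leq R_j^{s_j/2}$, \eqref{eq:stay} holds for $|t|\leq1$. Also $\|f_j\|_{L^{r'}}\leq C\la_j^{-n(1/2-1/r)}R_j^n$. By H\"older's inequality,
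$$
\|e^{-itH_A}f_j\|_{L^r}\geq c\,\la_j^{n(1/2-1/r)}R_j^{-n},\qquad|t|\leq1.
$$
We may assume $\sigma\geq0$, and then $\|f_j\|_{H^\sigma}\leq C\la_j^\sigma R_j^n$. Since $R_j=\la_j^{8/s_j}$, the estimate fails as $j\to\infty$. \qed

\section{Proof of Theorem \ref{t:3}}\label{s:4}

We add up quasimodes of increasing size and decreasing amplitude. Each one serves as a background which absorbs the error of the previous one.

\subsection{The building blocks}
Take $d=n$, $x=(\rho,z)$ and $\om\equiv1$. Thus $\cl=\De+1$ and $\theta_0=x_1$. Let $h,s_j,R_j$ be as in the proof of Theorem \ref{t:1}. Let $u_j,V_j,M_j,\Om_j$ be given by Lemma \ref{l:main} with $s=s_j$. Note that $\Om_j\subset\{|x|<3R_j\}$.

A line with $|\rho'|\geq1/2$ in its arclength parametrization is covered by (Q3). Any other line meets $\Om_j$ in a set of length $O(R_j^{3/4})$. Hence
\begin{equation}\label{eq:XM}
X\big((1+M_j)1_{\Om_j}\big)\leq CR_j.
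\end{equation}

We first move the error away from $\Om_j$. Let $\mathcal E$ be a real fundamental solution of $\De+1$ which is locally integrable and bounded outside the unit ball. Let $\chi$ be a smooth cutoff, equal to $1$ on $|x|\leq3$ and supported in $|x|<4$. Put $\chi_j=\chi(\cdot/R_j)$ and
$$
w_j=\mathcal E*\big((\De+1-V_j)u_j\big),\qquad v_j=u_j-\chi_jw_j,\qquad e_j=-[\De,\chi_j]w_j.
$$
By (Q1),
\begin{equation}\label{eq:vj}
(\De+1)v_j=V_ju_j+e_j,\qquad\|\chi_jw_j\|_{C^k}+\|e_j\|_{C^k}\leq C_kR_j^{-s_j/2}.
\end{equation}
The error $e_j$ has compact support in $\{3R_j\leq|x|<4R_j\}$.

\subsection{Superposition}
Let $\delta_0=1$, $\delta_{j+1}=\delta_jR_j^{-s_j/4}$ and $U=\sum_j\delta_jv_j$. Consider the shell $\Sigma_j=\{4R_{j-1}\leq|x|<4R_j\}$, where $R_{-1}=0$. By (Q5), the supports of $V_j$ and $e_j$ are compact subsets of its interior.

On $\Sigma_j$ we have $v_i=0$ for $i<j$. For $i>j$ we have $4R_j\leq R_i^{1/4}$, so (Q5) applies to $u_i$ on $\Sigma_j$, and $(\De+1)v_i=0$ there. It follows that on $\Sigma_j$
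$$
U=\delta_ju_j+\delta_{j+1}B_j,\qquad(\De+1)U=\delta_j(V_ju_j+e_j),
$$
where $B_j=\delta_{j+1}^{-1}\big(\sum_{i>j}\delta_iv_i-\delta_j\chi_jw_j\big)$. By (Q1), (Q5) and \eqref{eq:vj},
\begin{equation}\label{eq:B}
B_j=\cos x_1+O(1/s_j)\ \text{ in }C^1(\Sigma_j),\qquad\|B_j\|_{C^k(\Sigma_j)}\leq C_k.
\end{equation}
It remains to write both source terms as a small potential times the solution.

\subsection{The potential}
On $\supp V_j$, (Q4) and \eqref{eq:B} give $u_j>0$ and $B_j\geq1/3$. Hence $U>0$ there, and
$$|\p^\beta U|+\delta_j|\p^\beta u_j|\leq C_\beta U.$$
So all derivatives of $\delta_ju_j/U$ are bounded on $\supp V_j$, uniformly in $j$. The function
$$V_j'=V_j\,\frac{\delta_ju_j}{U},$$
extended by zero, is therefore smooth and obeys the bound (Q2). It satisfies $\delta_jV_ju_j=V_j'U$.

Near $\supp e_j$ we have $u_j=0$ and $U=\delta_{j+1}B_j$. So $(\De+1)B_j=\tilde e_j$ there, where $\tilde e_j=R_j^{s_j/4}e_j$. We cannot divide by $B_j$, which has zeros. However, $B_j^2+|\nabla B_j|^2\geq1/2$ by \eqref{eq:B}. Set
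$$
\phi_j=-\frac{\tilde e_j}{2(B_j^2+|\nabla B_j|^2)},\qquad\text{so that}\quad\|\phi_j\|_{C^k}\leq C_kR_j^{-s_j/4}.
$$
Dropping the index $j$, we compute
\begin{align*}
(\De+1)(B+\phi B^2)&=\tilde e+2\phi|\nabla B|^2+B\big(B\De\phi+B\phi+4\nabla\phi\cdot\nabla B+2\phi\De B\big)\\
&=B\big(B\De\phi-B\phi+4\nabla\phi\cdot\nabla B+2\phi\De B\big).
\end{align*}
Thus $(\De+1)(B+\phi B^2)=V''(B+\phi B^2)$, where
$$
V''=\frac{B\De\phi-B\phi+4\nabla\phi\cdot\nabla B+2\phi\De B}{1+\phi B}.
$$
This function is supported in $\supp e_j$, and $\|V_j''\|_{C^k}\leq C_kR_j^{-s_j/4}$.

Now define
$$
\psi=U+\sum_j\delta_{j+1}\phi_jB_j^2,\qquad V=\sum_j(V_j'+V_j'').
$$
The sets $\supp V_j$ and $\supp e_j$ are all disjoint, so $(\De+1)\psi=V\psi$ on $\R^n$.

On $\Sigma_j$ we have $|\p^\beta\psi|\leq C_\beta\delta_j$, and $\delta_j\leq R_j^{-s_j/128}$ for $j\geq1$. So $\psi$ is a Schwartz function. It is not zero, because $\psi(0)=1+O(1/s_0)$.

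By (Q2) and \eqref{eq:XM},
$$
X\big(\log^N(2+|x|)\,\p^\beta V\big)\leq C_\beta\sum_js_j^{4N+5-h}\leq C_\beta s_0^{-6}.
$$
Finally, $|\p^\beta V|\leq R_j^{-1+}$ on $\Sigma_j$, which gives the decay bound. Taking $s_0$ large completes the proof. \qed

\section{The weight $M$ and its line integrals}\label{s:5}

We now begin the proof of Lemma \ref{l:main}.

\subsection{Frequencies}
Let $\cj=\{1,\dots,h\}\times\{1,\dots,s\}$, viewed as $h$ blocks of $s$ elements each. Let $\cg$ consist of the elements $i\in\cj$, together with the unordered pairs $ii'$ of elements from different blocks. Then $D=\#\cg\leq h^2s^2$.

For $\eta\in\Z^\cj$ and $\nu\in\Z^\cg$, put
\begin{equation}\label{eq:ab}
a_\nu=\sum_i\nu_i\eta_i,\qquad b_\nu=\sum_i\nu_i\eta_i^2+2\sum_{ii'}\nu_{ii'}\eta_i\eta_{i'}.
\end{equation}
We write $a_g,b_g$ when $\nu$ is the basis vector indexed by $g\in\cg$. Let
$$K=s^{20},\qquad\cb=\{\nu\in\Z^\cg:\ |\nu_g|\leq K\text{ for all }g\}.$$

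Let $\cn$ be the set of $\nu\in\{0,1\}^\cg$ such that at most one $\nu_i$ in each block is nonzero, and $\nu_{ii'}=\nu_i\nu_{i'}$ for all pairs $ii'\in\cg$. Then $\#\cn=(s+1)^h$, and each $\nu\in\cn$ has at most $h(h+1)/2$ nonzero entries. The points $(a_\nu,b_\nu)$, $\nu\in\cn$, lie on the parabola $b=a^2$.

The next lemma says that for a suitable $\eta$, these are the only points of $\cb$ on the parabola, and that few independent frequencies are nearly constant along any given line. It is proved in the Appendix.

\begin{lemma}\label{l:arith}
There is $\eta\in\Z^\cj$, with $1\leq\eta_i\leq R^{0+}$, such that the following hold.
\begin{enumerate}
\item[(i)] For $\nu\in\cb$, we have $b_\nu=a_\nu^2$ if and only if $\nu\in\cn$.
\item[(ii)] Let $P=\max_{\nu\in\cb}|a_\nu|$. For every $v\in\R$, the set
$$E_v=\{\nu\in\cb:\ |va_\nu-b_\nu|<1/(2P)\}$$
spans a subspace of dimension at most $h$.
\end{enumerate}
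\end{lemma}

Fix such an $\eta$. Then $|a_\nu|,|b_\nu|\leq R^{0+}$ for $\nu\in\cb$.

\subsection{The weight}
For $\theta\in(\R/2\pi\Z)^\cg$, define
$$
m(\theta)=\prod_{g\in\cg}p(\theta_g),\qquad m_\nu(\theta)=\prod_{g\in\cg}p_{\nu_g}(\theta_g)\quad(\nu\in\cn).
$$
By \eqref{eq:dual} and the bound on $\hat p(1)$,
\begin{equation}\label{eq:biorth}
\hat m_\nu(\nu')=\delta_{\nu\nu'},\qquad1/2\leq\hat m(\nu)\leq1\qquad(\nu,\nu'\in\cn).
\end{equation}
Let $f$ be $m$ or any of the $m_\nu$. By \eqref{eq:gev}, for every $k$,
\begin{equation}\label{eq:tail}
\begin{gathered}
\sum_{\nu'}|\hat f(\nu')|(1+|\nu'|_1)^k\leq C_k^D\leq R^{0+},\\
\sum_{\nu'\notin\cb}|\hat f(\nu')|(1+|\nu'|_1)^k\leq DC_k^De^{-cs^{10}}\leq C_k'R^{-2s}.
\end{gathered}
\end{equation}

Fix one index $g_0\in\cj$. Let $\pi_g=\pi$ if $g=g_0$, and $\pi_g=0$ otherwise. Define
$$
\tilde M(x,t)=m\big((a_gx-b_gt+\pi_g)_{g\in\cg}\big),\qquad(x,t)\in\R^2.
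$$
Both $\tilde M$ and its gradient are bounded by $R^{0+}$.

\begin{lemma}\label{l:line}
For all $x_0,v\in\R$ and every interval $I$,
$$\int_I\tilde M(x_0+vt,t)\,dt\leq C|I|+R^{0+}.$$
\end{lemma}

\begin{proof}
Expand $m$ in its Fourier series. Along the line, the mode $\nu$ has frequency $va_\nu-b_\nu$.

By \eqref{eq:tail}, the modes outside $\cb$ contribute at most $C|I|$. A mode in $\cb\setminus E_v$ contributes at most $4P|\hat m(\nu)|$, and these add up to $R^{0+}$.

By Lemma \ref{l:arith}(ii), there are $h$ coordinates whose values determine an element of $E_v$ uniquely. Since $|\hat p|\leq1$,
$$\sum_{\nu\in E_v}|\hat m(\nu)|\leq\Big(\sum_{j\in\Z}|\hat p(j)|\Big)^h\leq C.$$
So these modes contribute at most $C|I|$.
\end{proof}

We transfer the weight to $\Om$ by a parabolic rescaling. Put
$$
t(\rho)=\alpha^2\int_0^\rho\frac{d\rho'}{2\om(\rho'/R)},\qquad\theta_g=\alpha a_gz_1-b_gt(\rho)+\pi_g.
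$$
From now on $\theta=(\theta_g)_{g\in\cg}$ denotes this function of $(\rho,z)$, and
$$M(\rho,z)=m(\theta)=\tilde M(\alpha z_1,t(\rho)).$$
All derivatives of positive order of $\theta_g$, $m(\theta)$ and $m_\nu(\theta)$ are $O(R^{-1/3+})$.

\subsection{Proof of (Q3)}
Let $\tilde t(\tau)=t(\rho(\tau))$. The hypotheses give
$$|\tilde t'|\geq\alpha^2R^{-1/9}/3,\qquad|\tilde t''|\leq C\alpha^2/R.$$
Split $I$ into $O(R^{1/5})$ intervals of length at most $R^{4/5}$.

On each of them, replace $\tilde t$ by one of its tangent lines. This changes $\tilde t$ by $O(\alpha^2R^{-1}R^{8/5})=O(R^{-1/15})$, so it changes the integrand by $O(1)$. The curve $(\alpha z_1,\tilde t)$ becomes a straight segment. By Lemma \ref{l:line}, the integral over the interval is at most
$$
CR^{4/5}+R^{0+}\alpha^{-2}R^{1/9}\leq CR^{4/5}+R^{7/9+}\leq CR^{4/5}.
$$
Summing over the intervals proves (Q3).

\section{The construction of the quasimode}\label{s:6}

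\subsection{The action of $\cl$ on a single mode}
Let
$$
F=\exp\big(-s^5(y_0^2+\dots+y_{d-1}^2)\big),\qquad\varphi_{l,\nu}=l\theta_0+\nu\cdot\theta\qquad(l\in\Z,\ \nu\in\Z^\cg).
$$
The phase $\varphi=\varphi_{l,\nu}$ satisfies
$$\varphi_\rho=l\om-\frac{\alpha^2b_\nu}{2\om},\qquad\varphi_{z_1}=\alpha a_\nu,$$
and does not depend on the other variables. For a function $w=w(y)$,
\begin{equation}\label{eq:conj}
\cl(e^{i\varphi}Fw)=e^{i\varphi}F\,(\sigma_{l,\nu}+T_{l,\nu})w.
\end{equation}
Here, with $D_j=\p_{y_j}-2s^5y_j$,
\begin{gather}
\sigma_{l,\nu}=\om^2-|\nabla\varphi|^2=(1-l^2)\om^2+\alpha^2(lb_\nu-a_\nu^2)-\frac{\alpha^4b_\nu^2}{4\om^2},\label{eq:sigma}\\
T_{l,\nu}=\frac{2i\varphi_\rho}RD_0+i\varphi_{\rho\rho}+\frac{2i\alpha a_\nu}WD_1+\frac1{R^2}D_0^2+\frac1{W^2}\sum_{j\geq1}D_j^2.\notag
\end{gather}
The coefficients are holomorphic functions of $y$.

Let $\|\cdot\|_a$ denote the supremum norm on the complex polydisc $\{|y_j|<a\text{ for all }j\}$. Let $J=8s$. For $|l|\leq K$, $\nu\in\cb$, $3+1/J\leq a\leq4$ and $w$ holomorphic, Cauchy's estimates give
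\begin{equation}\label{eq:T}
\|T_{l,\nu}w\|_{a-1/J}\leq R^{-1+}\|w\|_a.
\end{equation}

\subsection{Resonant modes}
Let $l=1$ and $\nu\in\cn$. The first two terms of \eqref{eq:sigma} vanish, and the third is $O(R^{-4/3+})$. The amplitude $\om^{-1/2}$ solves the transport equation $2\om w'+\om'w=0$. Also $\alpha/W=R^{-13/12}$ and $W^{-2}=R^{-3/2}$. Therefore
\begin{equation}\label{eq:res}
(\sigma_{1,\nu}+T_{1,\nu})\om^{-1/2}=\Upsilon+\Upsilon_\nu,
\end{equation}
where
$$\Upsilon=-4is^5R^{-1}y_0\,\om^{1/2},\qquad\|\Upsilon_\nu\|_4\leq R^{-13/12+}.$$
The main term $\Upsilon$ does not depend on $\nu$. This is what allows a single weight to drive all the resonant modes.

Put
$$
Z=\sum_{\nu\in\cn}\hat m(\nu)\geq\tfrac12(s+1)^h,\qquad c_\nu=\hat m(\nu)/Z\quad(\nu\in\cn).
$$
Thus $0<c_\nu\leq2(s+1)^{-h}$ and $\sum c_\nu=1$. Define the source
\begin{equation}\label{eq:source}
\Ga=p_+(\theta_0)\Big(Z^{-1}\Upsilon(y)\,m(\theta)+\sum_{\nu\in\cn}c_\nu\Upsilon_\nu(y)\,m_\nu(\theta)\Big).
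\end{equation}
It is supported in the closed set
$$
S=\{(\rho,z)\in\Om:\ \theta_0\text{ and all }\theta_g\text{ lie in }[-\gamma,\gamma]\text{ modulo }2\pi\}.
$$

Expand $p_+$, $m$ and $m_\nu$ in Fourier series. This gives $\Ga=\sum_{l,\nu}\Ga_{l,\nu}(y)e^{i\varphi_{l,\nu}}$, with holomorphic coefficients. By \eqref{eq:dual}, \eqref{eq:biorth} and \eqref{eq:tail},
\begin{equation}\label{eq:coef}
\begin{gathered}
\Ga_{1,\nu}=c_\nu(\Upsilon+\Upsilon_\nu)\quad(\nu\in\cn),\qquad\Ga_{-1,\nu}=0\quad(\nu\in\Z^\cg),\\
\sum_{l,\nu}\|\Ga_{l,\nu}\|_4\leq R^{-1+}.
\end{gathered}
\end{equation}
By \eqref{eq:res}, the resonant coefficients of $F\Ga$ are produced exactly by applying $\cl$ to $F\om^{-1/2}\sum_{\nu\in\cn}c_\nu e^{i\varphi_{1,\nu}}$.

\subsection{Non-resonant modes}
Let $\ci$ be the set of $(l,\nu)$ with $|l|\leq K$, $\nu\in\cb$, $l\neq-1$ and $(l,\nu)\notin\{1\}\times\cn$. We claim that
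\begin{equation}\label{eq:ell}
|\sigma_{l,\nu}|\geq\alpha^2/2\quad\text{on the polydisc of radius 4},\qquad(l,\nu)\in\ci.
\end{equation}
If $l\neq\pm1$, the first term of \eqref{eq:sigma} has modulus at least $0.81$, and the others are $O(R^{-2/3+})$. If $l=1$, then $b_\nu-a_\nu^2$ is a nonzero integer by Lemma \ref{l:arith}(i), and the last term is $O(R^{-4/3+})$. This proves \eqref{eq:ell}.

Fix $(l,\nu)\in\ci$ and drop the indices from $\sigma$ and $T$. By \eqref{eq:T} and \eqref{eq:ell}, for large $s$,
$$\|\sigma^{-1}Tw\|_{a-1/J}\leq R^{-1/4}\|w\|_a.$$
Define
$$
w_{l,\nu}=\sum_{j=0}^{J-1}(-\sigma^{-1}T)^j\sigma^{-1}\Ga_{l,\nu}.
$$
Then $(\sigma+T)w_{l,\nu}-\Ga_{l,\nu}=-\sigma(-\sigma^{-1}T)^J\sigma^{-1}\Ga_{l,\nu}$. Since $|\sigma|\leq R^{0+}$ and $J=8s$,
\begin{equation}\label{eq:w}
\begin{gathered}
\|w_{l,\nu}\|_3\leq4R^{2/3}\|\Ga_{l,\nu}\|_4,\\
\|(\sigma+T)w_{l,\nu}-\Ga_{l,\nu}\|_3\leq R^{1-2s}\|\Ga_{l,\nu}\|_4.
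\end{gathered}
\end{equation}

\subsection{The functions $u$ and $V$}
On $\Om$, set
$$
G=\re\Big(\om^{-1/2}\sum_{\nu\in\cn}c_\nu e^{i\varphi_{1,\nu}}+\sum_{(l,\nu)\in\ci}w_{l,\nu}e^{i\varphi_{l,\nu}}\Big).
$$
For $(l,\nu)\in\ci$, the derivatives of $e^{i\varphi_{l,\nu}}$ are bounded by $R^{0+}$. By \eqref{eq:coef}, \eqref{eq:w} and Cauchy's estimates,
\begin{equation}\label{eq:G}
G=\om^{-1/2}\sum_{\nu\in\cn}c_\nu\cos(\theta_0+\nu\cdot\theta)+O(R^{-1/3+})\quad\text{in }C^k(\Om),
\end{equation}
for every $k$. In particular, $\|G\|_{C^k(\Om)}\leq C_k$.

On $S$, each phase $\theta_0+\nu\cdot\theta$ with $\nu\in\cn$ is within $\gamma(1+h(h+1)/2)\leq1/2$ of a multiple of $2\pi$. Hence
\begin{equation}\label{eq:pos}
G\geq1/2\quad\text{on }S.
\end{equation}

Fix smooth cutoffs $\zeta_1(y),\zeta_2(y)$ with values in $[0,1]$, supported in $|y|<2$. Choose them so that $\zeta_1=1$ on $|y|\leq1$ and $\zeta_2=1$ on $\supp\zeta_1$. Define
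$$
u=\zeta_2FG,\qquad V=\zeta_1\,\frac{\re\Ga}{G},
$$
with $V=0$ outside $S$. By \eqref{eq:pos}, $V$ is smooth. Both functions are real and supported in $\Om$.

\section{The quasimode almost satisfies the equation}\label{s:7}

We check the remaining assertions of Lemma \ref{l:main}. Since $s^5/W\leq1$, we have $|\p^\beta F|\leq C_\beta F$ on $\Om$.

\subsection{Proof of (Q1)}
The bound on $u$ follows from \eqref{eq:G}. The operator $\cl$ is real. So \eqref{eq:conj}, \eqref{eq:res} and \eqref{eq:coef} give
$$\cl(FG)=F\re(\Ga+E),$$
where
$$
E=\sum_{(l,\nu)\in\ci}\big((\sigma_{l,\nu}+T_{l,\nu})w_{l,\nu}-\Ga_{l,\nu}\big)e^{i\varphi_{l,\nu}}-\sum_{|l|>K\ \text{or}\ \nu\notin\cb}\Ga_{l,\nu}e^{i\varphi_{l,\nu}}.
$$
By \eqref{eq:w} and \eqref{eq:coef}, the first sum is $O(R^{-2s+})$ in $C^k(\Om)$. For the second sum, note that the $C^k$ norm of $e^{i\varphi_{l,\nu}}$ is at most $C_k(1+|l|+|\nu|_1)^k$. So this sum is also $O(R^{-2s+})$, by \eqref{eq:tail} and by \eqref{eq:gev} for $p_+$.

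Since $Vu=\zeta_1F\re\Ga$,
$$
(\cl-V)u=[\De,\zeta_2](FG)+(\zeta_2-\zeta_1)F\re\Ga+\zeta_2F\re E.
$$
The first two terms are supported in $|y|\geq1$, where $F\leq e^{-s^5}=R^{-s}$. The derivatives of $G$ and $\Ga$ are uniformly bounded. This proves (Q1).

\subsection{Proof of (Q2) and (Q4)}
Consider the two parts of \eqref{eq:source}. The derivatives of $Z^{-1}\Upsilon\,p_+(\theta_0)$ are $O(s^{5-h}R^{-1})$. The derivatives of positive order of $M=m(\theta)$ are $O(R^{-1/3+})$. The second part, with its derivatives, is $O(R^{-13/12+})$. Thus
$$|\p^\beta\Ga|\leq C_\beta s^{5-h}R^{-1}(1+M).$$
The derivatives of $1/G$ are bounded on $S$, by \eqref{eq:G} and \eqref{eq:pos}. This gives (Q2).

The support of $V$ lies in $S\cap\supp\zeta_1$. There $u=FG\geq F/2$, $|\p^\beta u|\leq C_\beta F$ and $\cos\theta_0\geq\cos\gamma$. This gives (Q4).

\subsection{Proof of (Q5)}
On the ball $|(\rho,z)|\leq R^{1/4}$ we have $\theta_g=\pi_g+O(R^{-1/12+})$ in $C^1$. In particular $\theta_{g_0}$ is close to $\pi$. So the ball does not meet $S$, and $V=0$ on it.

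On this ball $\zeta_2=1$, and $F\om^{-1/2}=\om(0)^{-1/2}+O(R^{-3/4+})$ in $C^1$. In \eqref{eq:G}, each term with $\nu_{g_0}=0$ has
$$\cos(\theta_0+\nu\cdot\theta)=\cos\theta_0+O(R^{-1/12+})\quad\text{in }C^1.$$
There are $(s+1)^{h-1}$ other terms, and their total weight $\sum c_\nu$ is at most $2/(s+1)$. This proves (Q5) and completes the proof of Lemma \ref{l:main}. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{l:arith}}
For now, regard $a_\nu$ and $b_\nu$ in \eqref{eq:ab} as polynomials in the variables $\eta_i$. Consider the polynomials
\begin{equation}\label{eq:polys}
a_\nu,\qquad b_\nu,\qquad b_\nu-a_\nu^2,\qquad a_\nu b_{\nu'}-a_{\nu'}b_\nu\qquad(\nu,\nu'\in\cb).
\end{equation}
There are at most $4(\#\cb)^2$ of them, and each has degree at most $3$. A nonzero polynomial of degree at most $3$ vanishes on at most a fraction $3/Q$ of the grid $\{1,\dots,Q\}^\cj$; see \cite{Sc}. Take
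$$Q=13(\#\cb)^2=e^{O(s^2\log s)}.$$
Then some point $\eta$ of the grid has the following property: a polynomial in \eqref{eq:polys} vanishes at $\eta$ only if it vanishes identically. Fix this $\eta$.

For (i), compare coefficients in the identity $b_\nu=a_\nu^2$. We get $\nu_i=\nu_i^2$ for all $i$, $\nu_i\nu_{i'}=0$ for distinct $i,i'$ in the same block, and $\nu_{ii'}=\nu_i\nu_{i'}$ for $i,i'$ in different blocks. These equations say exactly that $\nu\in\cn$.

For (ii), let $\nu,\nu'\in E_v$. At the point $\eta$, the integer
$$
a_\nu b_{\nu'}-a_{\nu'}b_\nu=a_{\nu'}(va_\nu-b_\nu)-a_\nu(va_{\nu'}-b_{\nu'})
$$
has absolute value less than $1$. So it is zero, and the corresponding polynomial vanishes identically.

We may assume that $E_v$ contains some $\nu^*\neq0$. The polynomial $a_{\nu^*}$ is not zero. Indeed, otherwise $|b_{\nu^*}(\eta)|<1$, so $b_{\nu^*}$ would vanish identically, and this forces $\nu^*=0$.

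Let $Y$ be the real span of $E_v$. By linearity, the polynomial identity
\begin{equation}\label{eq:id}
a_{\nu^*}b_\nu=a_\nu b_{\nu^*}
\end{equation}
holds for all $\nu\in Y$. If $\nu\in Y$ and $a_\nu=0$, then $b_\nu=0$, and so $\nu=0$. Thus an element of $Y$ is determined by its coordinates $\nu_i$, $i\in\cj$.

If $\dim Y\leq1$, we are done. Otherwise, choose $\nu\in Y$ such that $a_\nu$ is not proportional to $a_{\nu^*}$. By \eqref{eq:id} and unique factorization, $a_{\nu^*}$ divides $b_{\nu^*}$. So $b_{\nu^*}=L\,a_{\nu^*}$ for some linear form $L=\sum_iL_i\eta_i$. By \eqref{eq:id} again, $b_\nu=L\,a_\nu$ for every $\nu\in Y$.

Compare the coefficients of $\eta_i^2$, and those of $\eta_i\eta_{i'}$ for distinct $i,i'$ in the same block. We obtain
$$
\nu_i=L_i\nu_i,\qquad L_i\nu_{i'}+L_{i'}\nu_i=0.
$$
If all the $L_i$ in a block vanish, then all the $\nu_i$ in that block vanish. If $L_i\neq0$ for some $i$ in the block, then $\nu_{i'}=-L_{i'}\nu_i/L_i$ for the other $i'$ in the block. In both cases the block has at most one free coordinate. Hence $\dim Y\leq h$. \qed

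\end{document}
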